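\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\EL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{The universal tropical Jacobian via normal fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Andria, Pacini and Taboada proved that polystable divisors on tropical curves of genus $g$ form a generalized cone complex over $M_g^{\trop}$, of dimension $4g-3$ and connected in codimension $1$, whose fibers are tropical Jacobians modulo automorphisms. We give a short proof. To a polarized graph we attach one convex polyhedron. Its faces give exactly the polystable pseudo-divisors on the graph and on its contractions, and its normal cones are the cones of the complex. The theorem then follows from elementary convexity and the linkage of trivalent graphs.
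\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Many moduli spaces in algebraic geometry have a tropical counterpart, obtained by gluing cones indexed by combinatorial types. The model case is the moduli space $M_g^{\trop}$ of tropical curves \cite{ACP}. Tropical counterparts of compactified universal Jacobians were built in \cite{AP} and \cite{MMUV}. For their fibers to be tropical Jacobians, one uses a marked point or a nondegenerate polarization.

Abreu, Andria, Pacini and Taboada \cite{AAPT} removed this restriction by working with \emph{polystable} divisors. Their space $P^{\trop}_{\mu,g}$ is the analogue of Caporaso's universal Picard scheme \cite{C1}. Polystability brings new difficulties: a divisor class may have infinitely many polystable representatives, the cones need not be simplicial, and only some contractions give faces.

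The proof in \cite{AAPT} treats these points one at a time. It takes from the theory of quasistable divisors in \cite{AP} a semistable representative of each class, and makes it polystable by an iteration of Jordan--H\"older type. Uniqueness of the type is proved by an induction using the minimum locus of a rational function, and the faces of the cones are then determined. Dimension and connectedness come from a comparison with the poset of quasistable divisors, again studied in \cite{AP}. For a single curve, the polystable decomposition of the Jacobian was found independently by Christ, Payne and Shen \cite{CPS} in their work on Mumford models. It extends the Namikawa decompositions of Oda and Seshadri \cite{OS}. In this paper we replace all the steps above by one construction.

\subsection{Outline of the results}

We prove the main theorem of \cite{AAPT} in full.

\begin{Thm*}[\ref{prop:moduli} and \ref{thm:main}]
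Let $g\ge2$ and let $\mu$ be a universal genus-$g$ polarization of degree $d$.
\begin{enumerate}
\item The cones of $\mu$-polystable pseudo-divisors glue along faces to a generalized cone complex $P^{\trop}_{\mu,g}$. Its points are the pairs $(X,\D)$, with $X$ a stable tropical curve of genus $g$ and $\D$ a $\mu$-polystable divisor on $X$, up to isomorphism and linear equivalence.
\item The complex has pure dimension $4g-3$ and is connected in codimension $1$.
\item Forgetting $\D$ is a morphism of generalized cone complexes $P^{\trop}_{\mu,g}\to M_g^{\trop}$, whose fiber over $[X]$ is homeomorphic to $J(X)/\Aut(X)$.
\end{enumerate}
\end{Thm*}

As in \cite{AAPT}, the group $\Aut(X)$ acts on divisor classes of degree $d$, and $\Pic^d(X)$ is identified with $J(X)$ by a translation. Along the way we recover the polyhedral decomposition of $J(X)$ of \cite{AAPT} and \cite{CPS} (Theorem \ref{thm:decomposition}).

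Here is the construction. Given an oriented graph $\Gamma$ with edge set $E$, a polarization $\mu$, and any divisor $D_0$ of the same degree, consider
\[
Q=\Big\{(y,r)\in\R^E\times\R^E;\ \partial y=\mu-D_0,\ \ r_e\ge ny_e-\tfrac{n^2}{2}\ \text{ for all } e\in E,\ n\in\Z\Big\}.
\]
At a point of $Q$, the number of inequalities for $e$ that are equalities is $0$, $1$ or $2$. Accordingly we contract $e$, keep it, or subdivide it. We show that this rule produces exactly the polystable pseudo-divisors (Proposition \ref{prop:faces}), and that the normal cones of $Q$ are the cones of \cite{AAPT} (Proposition \ref{prop:cones}). A metric on $\Gamma$ with a divisor on it gives a linear function on $Q$, and the face where this function is minimal gives the polystable type of the divisor class. The cones glue because they form a normal fan. Connectedness in codimension $1$ over $\Gamma$ is the connectedness of the edge graph of $Q$.

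The ingredients have a history. The duality between decompositions of the Jacobian and periodic hyperplane arrangements goes back to \cite{OS}, and the strata of a compactified Jacobian are described by a toric arrangement in \cite{MRV}. For an uncontracted graph, Proposition \ref{prop:faces} is in substance that description. We prove it directly from a form of Gale's theorem on flows \cite{G}. The polyhedron $Q$ is a slice of a product of copies of the polygon of the Tate curve. Such constructions appear in the work of Dancso, McBreen and Shende \cite{DMS}, which builds on ideas of Hausel and Proudfoot, and in the shifted matroidal Mumford degenerations of Engel, de Gaay Fortman and Schreieder \cite{EGS}. Our contribution is to identify the whole normal fan of $Q$, contracted graphs included, with the cones of \cite{AAPT}, and to derive the theorem from this.

We take only definitions from \cite{AAPT}, and use no result of \cite{AP}, \cite{CPS} or \cite{OS}. Apart from basic convexity and the definition of $M_g^{\trop}$, the one outside input is the linkage theorem for trivalent graphs (Theorem \ref{thm:linkage}). It concerns the base alone, and the original proof also relies on it, through the connectedness of $M_g^{\trop}$ in codimension $1$.

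\section{Preliminaries}

\subsection{Cones and polyhedra}

We denote by $\sigma^\circ$ the relative interior of a polyhedral cone $\sigma$. Given finitely many generators of $\sigma$, it consists of their combinations with all coefficients positive. For rational cones, each with a lattice in its span, a \emph{face morphism} is an isomorphism onto a face that respects the lattices. A \emph{generalized cone complex} is the topological colimit of a finite diagram of face morphisms. A \emph{morphism} of such complexes is a map induced on each cone by an integral linear map to a cone of the target \cite[Section 2]{ACP}. A collection of cones of pure dimension $k$ is \emph{connected in codimension $1$} if any two $k$-dimensional cones are joined by a sequence of such cones in which consecutive terms share a facet.

We need the usual properties of normal fans for a polyhedron with infinitely many facets, so we include the proof. Let $A$ be a real affine space of dimension $k$, and let $N$ be the dual of its space of translations. An element of $N$ is a function on $A$ up to a constant. Let $(\lambda_i)$ be a family of affine functions on $A$ whose linear parts $\nu_i$ span $N$. Assume that on each compact set all but finitely many $\lambda_i$ are positive. Set
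\begin{gather*}
Q=\{q\in A;\ \lambda_i(q)\ge0\text{ for all }i\},\qquad I(q)=\{i;\ \lambda_i(q)=0\},\\
\F=\{I(q);\ q\in Q\},\qquad C_I=\cone(\nu_i;\ i\in I).
\end{gather*}

\begin{Lem}\label{lem:fan}
The cones $C_I$, for $I\in\F$, have the following properties.
\begin{enumerate}
\item The faces of $C_I$ are the cones $C_J$ with $J\in\F$ and $J\subset I$.
\item The sets $C_I^\circ$ are pairwise disjoint. Every $\xi\in N$ that attains a minimum on $Q$ lies in one of them.
\item Each $C_I$ is a face of one of dimension $k$, and the collection is connected in codimension $1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Call a vector $v$ \emph{admissible} at $q\in Q$ if $\nu_i(v)\ge0$ for all $i\in I(q)$. In this case, for small $t>0$, we have $q+tv\in Q$ and
\[
I(q+tv)=\{i\in I(q);\ \nu_i(v)=0\}.
\]
Every face of $C_{I(q)}$ is cut out by an admissible vector, so it has the stated form. Conversely, if $q'\in Q$ and $I(q')\subset I(q)$, then $q'-q$ is admissible at $q$ and cuts out $C_{I(q')}$. This proves (1).

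Let $\xi=\sum_{i\in I}x_i\nu_i$, with $I\in\F$ and all $x_i>0$. Up to a constant, $\xi$ is the function $\sum x_i\lambda_i$, so its minimum points on $Q$ are the $q$ with $I(q)\supset I$. Hence $\xi$ determines $I$. If any $\xi\in N$ has a minimum at $q$, then it is nonnegative on the admissible vectors. By Farkas' lemma it lies in $C_{I(q)}$, and so in the interior of a face. This proves (2).

For (3), suppose that $v$ is admissible at $q$ and that the ray $q+tv$ leaves $Q$, with last point $q'$. Then $I(q')$ contains every $i\in I(q)$ with $\nu_i(v)=0$, and also some $j$ with $\nu_j(v)<0$. If $\dim C_{I(q)}<k$, apply this to a vector $v\neq0$ on which $C_{I(q)}$ vanishes, with the sign chosen so that some $\nu_j(v)$ is negative. We see that $C_{I(q)}$ is a face of a cone of larger dimension, which gives the first claim.

Call $q$ a vertex if $\dim C_{I(q)}=k$. Fix a vertex $q_0$ and $\xi\in C^\circ_{I(q_0)}$. Since $\xi$ is a positive combination of forms $\nu_i$ that span $N$, its only minimum point is $q_0$ and its sublevel sets in $Q$ are compact. Each of them thus contains finitely many vertices. At any other vertex $q$ we have $\xi\notin C_{I(q)}$, so some admissible $v$ with $\xi(v)<0$ cuts out a facet of $C_{I(q)}$. The ray $q+tv$ leaves $Q$ at a vertex $q'$ such that $\xi(q')<\xi(q)$ and $C_{I(q')}$ has the same facet. After finitely many steps we reach $q_0$.
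\end{proof}

\subsection{Graphs}

Graphs are finite and, except in Lemma \ref{lem:flow}, connected. Loops and multiple edges are allowed, and isomorphisms act on half-edges. For $W\subset V(\Gamma)$, we denote by $E(W,W^c)$ the set of edges joining $W$ to its complement, and we write $b(W)=\sum_{v\in W}b(v)$ for $b\in\R^{V(\Gamma)}$. For $\E\subset E(\Gamma)$, we let $\val_\E(v)$ be the number of half-edges at $v$ belonging to edges of $\E$.

We fix an orientation, with source and target maps $s$ and $t$. The boundary map $\partial\colon\R^{E(\Gamma)}\to\R^{V(\Gamma)}$ and its transpose are given by
\[
\partial e=t(e)-s(e),\qquad (\partial^*f)_e=f(t(e))-f(s(e)).
\]
The spaces $H_1(\Gamma,\R)=\ker\partial$ and $H^1(\Gamma,\R)=\R^{E(\Gamma)}/\Ima\partial^*$ are dual, of dimension $b_1(\Gamma)$. We write $[u]$ for the class of $u$ in $H^1(\Gamma,\R)$. On a connected graph, every real or integral vector with sum zero is the boundary of a real or integral chain, respectively.

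The next lemma is a version with strict inequalities of a theorem of Gale \cite{G}.

\begin{Lem}\label{lem:flow}
Let $G$ be a graph, possibly disconnected, and let $b\in\R^{V(G)}$ have sum zero. Put $\delta_W=|E(W,W^c)|$. The following are equivalent.
\begin{enumerate}
\item We have $b=\partial z$ for some $z$ with $|z_e|<\frac12$ for all $e\in E(G)$.
\item We have $b(W)+\frac12\delta_W\ge0$ for all $W\subset V(G)$, strictly if $\delta_W>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The number $(\partial z)(W)$ is a signed sum of the $z_e$ with $e\in E(W,W^c)$, so (1) implies (2). Assume (2), and choose $0<c<\frac12$ with $b(W)+c\,\delta_W\ge0$ for all $W$. Given $f\in\R^{V(G)}$, integrate this inequality for $W=\{f>a\}$ over $a\in\R$. We get
\[
\langle b,f\rangle\ \ge\ -c\sum_e|(\partial^*f)_e|\ =\ \min\big\{\langle\partial z,f\rangle;\ z\in[-c,c]^{E(G)}\big\}.
\]
So no hyperplane separates $b$ from the compact convex set $\partial\big([-c,c]^{E(G)}\big)$, and $b$ belongs to it.
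\end{proof}

A graph with vertex weights $w(v)\in\Z_{\ge0}$ has genus $b_1(\Gamma)+\sum_v w(v)$. It is \emph{stable} if $2w(v)+\val(v)\ge3$ for all $v$. In a contraction $\iota\colon\Gamma\to\Gamma/S$, each vertex receives the genus of its preimage as weight, and the push-forward $\iota_*$ of a function on vertices is the sum along the fibers. A trivalent graph of genus $g$, with weights zero, has $3g-3$ edges. Every stable graph of genus $g$ is a contraction of such a graph: replace each vertex $v$ by a trivalent graph of genus $w(v)$ with $\val(v)$ legs.

\begin{Thm}[\cite{HT}; see {\cite[Section 2.4]{C2}}]\label{thm:linkage}
Any two trivalent graphs of genus $g$ are joined by a finite sequence of trivalent graphs in which consecutive terms $\Gamma_1,\Gamma_2$ satisfy $\Gamma_1/e_1\cong\Gamma_2/e_2$ for some edges $e_1,e_2$ that are not loops.
\end{Thm}

A \emph{polarization} of degree $d\in\Z$ on $\Gamma$ is a vector $\mu\in\R^{V(\Gamma)}$ with sum $d$. Contractions of $\Gamma$ carry the polarization $\iota_*\mu$. A \emph{universal genus-$g$ polarization} assigns a polarization to each stable graph of genus $g$, compatibly with contractions and isomorphisms.

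\subsection{Tropical curves}\label{sec:curves}

A tropical curve $X$ with \emph{model} $(\Gamma,\ell)$ is the metric graph given by a weighted graph $\Gamma$ and lengths $\ell\in\R_{>0}^{E(\Gamma)}$. It is \emph{stable} if it has a stable model. This model is unique, and we always use it for stable curves. The space $M_g^{\trop}$ is the colimit of the orthants $\R_{\ge0}^{E(\Gamma)}$, for $\Gamma$ stable of genus $g$, along contractions and isomorphisms. Its points are the isomorphism classes of stable tropical curves, edges of length zero being contracted \cite[Section 4]{ACP}.

A \emph{chain} $c$ on $X$ is an integral $1$-chain on some subdivision of $\Gamma$, that is, an integer-valued step function on each edge. Its boundary $\partial c$ is a divisor on $X$. Define $u(c)\in\R^{E(\Gamma)}$ by $u(c)_e=\int_ec$. The slopes of a continuous piecewise linear function $f$ with integer slopes form a chain $df$, and the divisors $\partial(df)$ are the \emph{principal} ones. A chain $c$ is of the form $df$ exactly when $[u(c)]=0$.

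Fix a divisor $D_0$ of degree $d$ supported on $V(\Gamma)$. Every divisor of degree $d$ on $X$ equals $D_0+\partial c$ for some chain $c$, unique up to $H_1(\Gamma,\Z)$, and $u(c)$ can take any value. We therefore have a bijection
\begin{equation}\label{eq:abel}
\Pic^d(X)\longrightarrow J(X)=H^1(\Gamma,\R)\big/\{[(\ell_e\gamma_e)_e];\ \gamma\in H_1(\Gamma,\Z)\},\quad D_0+\partial c\mapsto[u(c)].
\end{equation}
This is the Abel--Jacobi isomorphism of \cite{MZ} with the real torus $J(X)$. It gives $\Pic^d(X)$ its topology.

\section{Pseudo-divisors and their cones}

\subsection{Triples}

We recall the objects of \cite{AAPT}. For $\E\subset E(\Gamma)$, let $\Gamma^\E$ be the graph obtained by placing a new vertex $v_e$ on each $e\in\E$. A \emph{pseudo-divisor} $(\E,D)$ on $\Gamma$ consists of such a subset and a divisor $D$ on $\Gamma^\E$ with $D(v_e)=-1$ for all $e\in\E$. We always take $\deg D=d$. We call $\tau=(\Gamma,\E,D)$ a \emph{triple} and set $E(\tau)=E(\Gamma^\E)$.

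For $J\subset E(\tau)$, contract the edges of $\Gamma^\E$ outside $J$ and push $D$ forward. The result is a triple $\tau|J$ with $E(\tau|J)=J$. In it, an edge of $\Gamma$ is contracted, undivided or subdivided according as $J$ contains $0$, $1$ or $2$ edges over it. A \emph{specialization} $\tau\to\tau'$ is a subset $J$ together with an isomorphism $\tau|J\cong\tau'$.

Let $W\subset V(\Gamma)$ satisfy $E(W,W^c)\subset\E$. Define $w_W\in\R^{E(\tau)}$ as follows: over each edge of $E(W,W^c)$ it is $1$ on the piece next to $W$ and $-1$ on the other piece, and it is $0$ elsewhere. Let $\EL_\tau$ be the span of these vectors.

\begin{Def}
The cone $\sigma_\tau$ is the image of $\R_{\ge0}^{E(\tau)}$ in $\R^{E(\tau)}/\EL_\tau$. Its lattice is the image of $\Z^{E(\tau)}$.
\end{Def}

For $x\in\R^{E(\tau)}$, define $\ell(x)\in\R^{E(\Gamma)}$ by adding the coordinates of $x$ over each edge. This map vanishes on $\EL_\tau$, so it induces a surjection $\sigma_\tau\to\R_{\ge0}^{E(\Gamma)}$. A vector $x\ge0$ gives lengths to the edges of $\Gamma^\E$. It thus defines a tropical curve $X_x$, on which $D$ becomes a divisor $\D_x$. The open cone $\sigma_\tau^\circ$ is the image of the vectors $x>0$.

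\subsection{Labellings}\label{sec:labellings}

Fix a graph $\Gamma$ with edge set $E$, and a divisor $D_0$ of degree $d$ on it. A \emph{labelling} is a subset $I\subset E\times\Z$ such that each $I_e=\{n;\ (e,n)\in I\}$ is empty, a single integer, or a pair of consecutive integers.

A labelling defines a triple $\tau_I=(\Gamma',\E,D)$. Let $\iota\colon\Gamma\to\Gamma'$ contract the edges with $I_e=\emptyset$, and let $\E=\{e;\ |I_e|=2\}$. If $I_e=\{n\}$, give $e$ the name $(e,n)$. If $I_e=\{n,n+1\}$, name its two pieces $(e,n)$ and $(e,n+1)$, in order from source to target. Thus $E(\tau_I)=I$. Finally, put
\[
D=\iota_*D_0+\partial c_I,
\]
where $c_I$ is the chain on $(\Gamma')^\E$ with coefficient $n$ on the edge $(e,n)$. Note that $D(v_e)=n-(n+1)=-1$, as required.

\begin{Lem}\label{lem:label}
For $J\subset I$ we have $\tau_I|J=\tau_J$. Every triple $(\Gamma',\E,D)$ on a contraction $\iota\colon\Gamma\to\Gamma'$ is of the form $\tau_I$. In fact, every integral chain $c$ on $(\Gamma')^\E$ with $\partial c=D-\iota_*D_0$ equals $c_I$ for such a labelling.
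\end{Lem}

\begin{proof}
The first claim holds because $\partial$ commutes with contractions. A chain $c$ as in the statement exists because $D-\iota_*D_0$ has degree zero. The condition $D(v_e)=-1$ says that $c$ increases by $1$ across $v_e$, so the coefficients of $c$ form a labelling.
\end{proof}

We now place all the cones $\sigma_{\tau_I}$ in one vector space. Let
\[
N=\R^E\times H^1(\Gamma,\R),\qquad \nu_{e,n}=(e,[ne])\in N,\qquad C_I=\cone(\nu_{e,n};\ (e,n)\in I),
\]
and let $N_\Z=\Z^E\times H^1(\Gamma,\Z)$. The linear map $\Phi\colon\R^I\to N$ taking the basis vector $(e,n)$ to $\nu_{e,n}$ is
\[
\Phi(x)=(\ell(x),[u(x)]),\qquad\text{where}\quad \ell(x)_e=\sum_{n\in I_e}x_{e,n},\quad u(x)_e=\sum_{n\in I_e}n\,x_{e,n}.
\]

\begin{Prop}\label{prop:cones}
We have $\ker\Phi=\EL_{\tau_I}$ and $\Phi(\Z^I)=\Phi(\R^I)\cap N_\Z$. Hence $\Phi$ identifies $\sigma_{\tau_I}$ with $C_I$, with the lattice induced by $N_\Z$.
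\end{Prop}

\begin{proof}
Since the labels on an edge are consecutive, $x$ is determined by the pair $(\ell(x),u(x))$, and is integral if and only if this pair is. For $e\notin\E$, the number $u(x)_e$ is an integer multiple of $\ell(x)_e$.

Let $f\in\R^{V(\Gamma)}$ be such that $\partial^*f$ vanishes outside $\E$. Let $w(f)\in\R^I$ be the vector with $\ell=0$ and $u=\partial^*f$. Its coordinates on the two pieces of $e\in\E$ are $-(\partial^*f)_e$ and $(\partial^*f)_e$. These functions $f$ are spanned by the indicator functions of the sets $\iota^{-1}(W)$ with $E(W,W^c)\subset\E$, for which $w(f)=w_W$. So $\EL_{\tau_I}$ is the set of all $w(f)$, and it lies in $\ker\Phi$. Conversely, if $\Phi(x)=0$, then $\ell(x)=0$ and $u(x)=\partial^*f$ for some $f$. Then $\partial^*f$ vanishes outside $\E$, and $x=w(f)$.

If $\Phi(x)\in N_\Z$, then $\ell(x)$ and $u(x)-\partial^*f$ are integral for some $f$, which we may take with values in $[0,1)$. For $e\notin\E$, the number $(\partial^*f)_e$ is an integer in $(-1,1)$, so it is zero. Then $x-w(f)$ is integral and has the same image as $x$.
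\end{proof}

\section{Polystable divisors}

In this section $\Gamma$ is any graph, with a polarization $\mu$ of degree $d$. We keep the notation of Section \ref{sec:labellings}.

\subsection{Polystability on graphs}

For a triple $\tau=(\Gamma,\E,D)$ and $v\in V(\Gamma)$, put $b_\tau(v)=D(v)-\mu(v)-\frac12\val_\E(v)$. These numbers have sum zero.

\begin{Def}[\cite{AAPT}]
The triple $\tau$ is \emph{$\mu$-polystable} if
\[
b_\tau(W)+\tfrac12\,|E(W,W^c)\setminus\E|\ge0
\]
for all $W\subset V(\Gamma)$, with strict inequality whenever $E(W,W^c)\not\subset\E$.
\end{Def}

Taking $W=\{v\}$ bounds each $D(v)$ from below, so a graph carries only finitely many polystable triples.

Consider the affine space $A=\{(y,r)\in\R^E\times\R^E;\ \partial y=\mu-D_0\}$. Its translations form $H_1(\Gamma,\R)\times\R^E$. We identify the dual space with $N$, letting $(\ell,[u])$ act as $\sum_e(\ell_er_e-u_ey_e)$. Then $\nu_{e,n}$ is the linear part of the function
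\begin{equation}\label{eq:lambda}
\lambda_{e,n}(y,r)=r_e-ny_e+\frac{n^2}{2}=\Big(r_e-\frac{y_e^2}{2}\Big)+\frac{(y_e-n)^2}{2}.
\end{equation}
The $\nu_{e,n}$ span $N$, and on a compact set all but finitely many $\lambda_{e,n}$ are positive. So Lemma \ref{lem:fan} applies to the polyhedron
\[
Q=\{q\in A;\ \lambda_{e,n}(q)\ge0\text{ for all }(e,n)\in E\times\Z\},
\]
and we use its notation $I(q)$ and $\F$.

Let $q=(y,r)\in Q$. By Equation \eqref{eq:lambda}, the set $I(q)_e$ consists of the one or two integers nearest to $y_e$ when $r_e$ takes its least allowed value, and it is empty when $r_e$ is larger. In particular $I(q)$ is a labelling.

\begin{Prop}\label{prop:faces}
For a labelling $I$, the triple $\tau_I$ is polystable if and only if $I\in\F$.
\end{Prop}

\begin{proof}
Write $\tau_I=(\Gamma',\E,D)$ and $\iota\colon\Gamma\to\Gamma'$. For $e\in E(\Gamma')$, let $m_e$ be the mean of $I_e$. An edge with $I_e=\{n,n+1\}$ contributes
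\[
(n+1)\,t(e)-n\,s(e)=m_e\,\partial e+\tfrac12\big(s(e)+t(e)\big)
\]
to the restriction of $\partial c_I$ to $V(\Gamma')$, while an undivided edge contributes $m_e\partial e$. Therefore
\begin{equation}\label{eq:b}
b_{\tau_I}=\partial m-\iota_*(\mu-D_0).
\end{equation}

By the description of $I(q)$, we have $I\in\F$ if and only if there is $y\in\R^E$ with $\partial y=\mu-D_0$ such that
\[
y_e=m_e\ \text{ for } e\in\E,\qquad |y_e-m_e|<\tfrac12\ \text{ for } e\in E(\Gamma')\setminus\E.
\]
The fibers of $\iota$ are connected. So a vector $y'\in\R^{E(\Gamma')}$ extends to a solution of $\partial y=\mu-D_0$ exactly when $\partial y'=\iota_*(\mu-D_0)$. Put $z=m-y'$. By Equation \eqref{eq:b}, we find that $I\in\F$ if and only if $b_{\tau_I}=\partial z$ for some $z$ vanishing on $\E$ with all $|z_e|<\frac12$. By Lemma \ref{lem:flow}, applied to $\Gamma'$ with the edges of $\E$ removed, this is polystability.
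\end{proof}

\begin{Cor}\label{cor:glue}
Let $\tau$ be polystable. If $\tau|J$ is polystable, then the inclusion $\R^J\subset\R^{E(\tau)}$ induces a face morphism $\sigma_{\tau|J}\to\sigma_\tau$. Each face of $\sigma_\tau$ arises from exactly one such $J$.
\end{Cor}

\begin{proof}
Write $\tau=\tau_I$, so that $\tau|J=\tau_J$. Proposition \ref{prop:cones} identifies the map with the inclusion $C_J\subset C_I$, lattices included. Now apply Proposition \ref{prop:faces} and items (1) and (2) of Lemma \ref{lem:fan}.
\end{proof}

\begin{Cor}\label{cor:dim}
The cones of the polystable triples on $\Gamma$ and on its contractions form a collection of pure dimension $|E|+b_1(\Gamma)$ that is connected in codimension $1$. The maximal cones come from triples on $\Gamma$ itself.
\end{Cor}

\begin{proof}
These cones are the $C_I$ with $I\in\F$, and $\dim N=|E|+b_1(\Gamma)$, so item (3) of Lemma \ref{lem:fan} applies. If $I_e=\emptyset$ for some $e$, then $C_I$ lies in the hyperplane $\ell_e=0$ and is not maximal.
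\end{proof}

\begin{Exa}
Let $\Gamma$ have two vertices and two edges $1,2$ from the first vertex to the second, and take $\mu=D_0=0$. Then $y_2=-y_1$ and $\dim Q=3$. At the vertex with $y_1=\frac12$ and $r=0$, four functions vanish, and they satisfy
\[
\lambda_{1,0}+\lambda_{2,-1}=\lambda_{1,1}+\lambda_{2,0}.
\]
The corresponding triple has both edges subdivided, and its cone is the cone over a square. By the relation, three of the four functions cannot vanish without the fourth. So contracting a single piece never gives a polystable triple. This accounts for the gluing phenomenon pointed out by Christ and discussed in \cite[Section 6.2]{AAPT}.
\end{Exa}

\subsection{Polystability on tropical curves}

Let $X$ have model $(\Gamma,\ell)$. A divisor on $X$ is \emph{$\mu$-polystable} if it equals $\D_x$ for a polystable triple $\tau$ on $\Gamma$ and a vector $x\in\R_{>0}^{E(\tau)}$ with $\ell(x)=\ell$. The divisor determines both $x$ and its \emph{type} $\tau$.

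If $\tau=\tau_I$, then $x$ turns $c_I$ into a chain $c_x$ on $X$, and
\begin{equation}\label{eq:cx}
\D_x=D_0+\partial c_x,\qquad u(c_x)=u(x).
\end{equation}

\begin{Thm}\label{thm:poly}
Each divisor class of degree $d$ on $X$ contains a polystable divisor. Two polystable divisors on $X$ are linearly equivalent if and only if they have the same type $\tau$ and give the same point of $\sigma_\tau^\circ$.
\end{Thm}

\begin{proof}
Given a divisor $D_0+\partial c$, put $\xi=(\ell,[u(c)])\in N$. By Equation \eqref{eq:lambda}, we have $r_e\ge\frac12y_e^2-\frac18$ on $Q$. Since all $\ell_e$ are positive, the sublevel sets of $\xi$ in $Q$ are compact, so $\xi$ attains a minimum. By Lemma \ref{lem:fan}, we have $\xi=\Phi(x)$ for some $I\in\F$ and $x\in\R^I_{>0}$. As $\ell(x)=\ell$, no $I_e$ is empty. Thus $\D_x$ is a divisor on $X$, polystable by Proposition \ref{prop:faces}. It is equivalent to the given one by Equations \eqref{eq:abel} and \eqref{eq:cx}.

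Now let $\D_x$ be any polystable divisor, of type $\tau_I$, and suppose that $\D'=\D_x+\partial(df)$ is also polystable. The chain $c_x+df$ has boundary $\D'-D_0$. By Lemma \ref{lem:label}, it equals $c_{x'}$, where $\tau_{I'}$ is the type of $\D'=\D_{x'}$ for a suitable labelling $I'$. Since $[u(df)]=0$, we get
\[
\Phi(x)=\Phi(x')\in C_I^\circ\cap C_{I'}^\circ.
\]
Both $I$ and $I'$ belong to $\F$, so $I=I'$ by Lemma \ref{lem:fan}, and $x-x'\in\EL_{\tau_I}$ by Proposition \ref{prop:cones}. Conversely, if $x-x'\in\EL_{\tau_I}$, then $[u(x)]=[u(x')]$, so $\D_x$ and $\D_{x'}$ are equivalent.
\end{proof}

\section{The universal tropical Jacobian}

\subsection{Decomposing the Jacobian of a curve}

Let $X$ have model $(\Gamma,\ell)$, with a polarization $\mu$ of degree $d$ on $\Gamma$. For a polystable triple $\tau=(\Gamma,\E,D)$, let $P_\tau(X)$ be the fiber of $\sigma_\tau\to\R_{\ge0}^{E(\Gamma)}$ over $\ell$. It is a polytope, being a linear image of the box $\prod_{e\in\E}[0,\ell_e]$. By Corollary \ref{cor:glue}, if $\tau|J$ is polystable and still has graph $\Gamma$, then $P_{\tau|J}(X)$ is a face of $P_\tau(X)$. Let $P^{\trop}_\mu(X)$ be the colimit of these face inclusions.

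\begin{Thm}\label{thm:decomposition}
Sending $x$ to the class of $\D_x$ defines a homeomorphism $P^{\trop}_\mu(X)\to\Pic^d(X)\cong J(X)$.
\end{Thm}

\begin{proof}
Equation \eqref{eq:cx} also holds when some coordinates of $x$ vanish. So on $P_{\tau_I}(X)$ the map is $x\mapsto[u(x)]$, which is well defined and continuous. These maps agree on faces, since $\D_x$ does not depend on $I$. By Corollary \ref{cor:glue}, each point of $P_\tau(X)$ lies in $\sigma^\circ_{\tau|J}$ for a polystable $\tau|J$, whose graph is $\Gamma$ because $\ell>0$. Thus the sets $P_\tau(X)\cap\sigma_\tau^\circ$ cover the colimit. By Theorem \ref{thm:poly}, their disjoint union maps bijectively to $\Pic^d(X)$. We obtain a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

\subsection{Gluing over $M_g^{\trop}$}

Let $\mu$ be a universal genus-$g$ polarization of degree $d$. Following \cite{AAPT}, define
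\[
P^{\trop}_{\mu,g}=\varinjlim\sigma_\tau,
\]
where $\tau$ runs through the polystable triples on stable graphs of genus $g$ and the arrows are induced by specializations. There are finitely many such triples up to isomorphism, and the arrows are face morphisms by Corollary \ref{cor:glue}. So $P^{\trop}_{\mu,g}$ is a generalized cone complex.

Consider the pairs $(X,\D)$, with $X$ stable of genus $g$ and $\D$ a $\mu$-polystable divisor on $X$. Two pairs $(X,\D)$ and $(X',\D')$ are \emph{equivalent} if there is an isomorphism $\alpha\colon X\to X'$ with $\alpha_*\D$ linearly equivalent to $\D'$.

\begin{Prop}\label{prop:moduli}
The points of $P^{\trop}_{\mu,g}$ are in bijection with the equivalence classes of pairs $(X,\D)$. As a set, $P^{\trop}_{\mu,g}$ is the disjoint union of the quotients $\sigma_\tau^\circ/\Aut(\tau)$, one for each isomorphism class of polystable triples.
\end{Prop}

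\begin{proof}
A point of $\sigma_\tau$ lies in $\sigma^\circ_{\tau|J}$ for a unique $J$ with $\tau|J$ polystable. Represent it by $x\in\R^J_{>0}$ and send it to the class of $(X_x,\D_x)$. By Theorem \ref{thm:poly}, this class does not depend on $x$. By the uniqueness of $J$, the rule is compatible with the face morphisms. So we get a map from $P^{\trop}_{\mu,g}$ to the set of classes, which is surjective by the definition of polystable divisor.

Suppose that positive vectors $x$ and $x'$, for triples $\tau$ and $\tau'$, give pairs that are equivalent through an isomorphism $\alpha$. Then $\alpha$ induces an isomorphism of the stable models preserving $\mu$, so $\alpha_*\D_x$ is polystable. By Theorem \ref{thm:poly}, the map $\alpha$ takes $\tau$ to $\tau'$, and the point of $\sigma_\tau^\circ$ given by $x$ to the point of $\sigma_{\tau'}^\circ$ given by $x'$. These points are thus identified in the colimit. This proves injectivity and the second statement.
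\end{proof}

\begin{Thm}\label{thm:main}
The complex $P^{\trop}_{\mu,g}$ has pure dimension $4g-3$ and is connected in codimension $1$. The map $\pi\colon P^{\trop}_{\mu,g}\to M_g^{\trop}$ taking $(X,\D)$ to $X$ is a morphism of generalized cone complexes, and for each stable tropical curve $X$ of genus $g$ there are homeomorphisms
\[
\pi^{-1}[X]\cong\Pic^d(X)/\Aut(X)\cong J(X)/\Aut(X).
\]
\end{Thm}

\begin{proof}
Every stable graph of genus $g$ is a contraction of a trivalent graph $\Gamma$, for which $|E(\Gamma)|+b_1(\Gamma)=4g-3$. By Corollary \ref{cor:dim}, every cone is a face of a cone of dimension $4g-3$ over a trivalent graph, and the maximal cones over a fixed trivalent graph are connected in codimension $1$. Suppose that $\Gamma_1/e_1\cong\Gamma_2/e_2$ as in Theorem \ref{thm:linkage}. This common contraction has $3g-4$ edges and $b_1=g$, so it carries a cone of dimension $4g-4$, again by Corollary \ref{cor:dim}. That cone is a face of a maximal cone over $\Gamma_1$ and of one over $\Gamma_2$. Theorem \ref{thm:linkage} now gives the first statement.

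The integral linear maps $\sigma_\tau\to\R_{\ge0}^{E(\Gamma)}$, $x\mapsto\ell(x)$, commute with specializations and induce $\pi$. So $\pi$ is a morphism.

Let $X$ have stable model $(\Gamma,\ell)$. By Theorem \ref{thm:decomposition}, the inclusions $P_\tau(X)\subset\sigma_\tau$ give a continuous map
\[
h\colon\Pic^d(X)\cong P^{\trop}_\mu(X)\longrightarrow P^{\trop}_{\mu,g}.
\]
By Proposition \ref{prop:moduli}, its image is $\pi^{-1}[X]$ and its nonempty fibers are the orbits of $\Aut(X)$. It remains to show that a subset $Z\subset\pi^{-1}[X]$ is closed whenever $h^{-1}(Z)$ is closed.

Let $\tau'$ be a polystable triple on a stable graph $\Gamma'$. The preimage of $\pi^{-1}[X]$ in $\sigma_{\tau'}$ is the union of the fibers over the finitely many $\ell'\in\R_{\ge0}^{E(\Gamma')}$ that represent $X$. For such an $\ell'$, put $S=\{e;\ \ell'_e=0\}$. The fiber over $\ell'$ lies in the face of $\sigma_{\tau'}$ where the edges of $S$ have length zero. By Corollary \ref{cor:glue}, this face is the cone of a polystable triple on $\Gamma'/S$, and $(\Gamma'/S,\ell')\cong(\Gamma,\ell)$. Hence the fiber is a copy of one of the polytopes $P_\tau(X)$, compatibly with the maps to $P^{\trop}_{\mu,g}$. So $Z$ has closed preimage in every cone, which means that $Z$ is closed.
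\end{proof}

\begin{thebibliography}{MMUV}

\bibitem[ACP]{ACP} D. Abramovich, L. Caporaso, and S. Payne,
\emph{The tropicalization of the moduli space of curves.}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 48} (2015), 765--809.

\bibitem[AAPT]{AAPT} A. Abreu, S. Andria, M. Pacini, and D. Taboada,
\emph{A universal tropical Jacobian over $M_g^{\trop}$.}
J. Lond. Math. Soc. (2) {\bf 107} (2023), 511--547. Our references are to the preprint arXiv:1912.08675.

\bibitem[AP]{AP} A. Abreu and M. Pacini,
\emph{The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian.}
Proc. Lond. Math. Soc. (3) {\bf 120} (2020), 328--369.

\bibitem[C1]{C1} L. Caporaso,
\emph{A compactification of the universal Picard variety over the moduli space of stable curves.}
J. Amer. Math. Soc. {\bf 7} (1994), 589--660.

\bibitem[C2]{C2} L. Caporaso,
\emph{Geometry of tropical moduli spaces and linkage of graphs.}
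J. Combin. Theory Ser. A {\bf 119} (2012), 579--598.

\bibitem[CPS]{CPS} K. Christ, S. Payne, and J. Shen,
\emph{Compactified Jacobians as Mumford models.}
arXiv:1912.03653.

\bibitem[DMS]{DMS} Z. Dancso, M. McBreen, and V. Shende,
\emph{Deletion-contraction triangles for Hausel--Proudfoot varieties.}
arXiv:1910.00979.

\bibitem[EGS]{EGS} P. Engel, O. de Gaay Fortman, and S. Schreieder,
\emph{Combinatorics and Hodge theory of degenerations of abelian varieties: a survey of the Mumford construction.}
arXiv:2507.15695.

\bibitem[G]{G} D. Gale,
\emph{A theorem on flows in networks.}
Pacific J. Math. {\bf 7} (1957), 1073--1082.

\bibitem[HT]{HT} A. Hatcher and W. Thurston,
\emph{A presentation for the mapping class group of a closed orientable surface.}
Topology {\bf 19} (1980), 221--237.

\bibitem[MMUV]{MMUV} M. Melo, S. Molcho, M. Ulirsch, and F. Viviani,
\emph{Tropicalization of the universal Jacobian.}
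\'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022), Article 15.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta, and F. Viviani,
\emph{Fine compactified Jacobians of reduced curves.}
Trans. Amer. Math. Soc. {\bf 369} (2017), 5341--5402.

\bibitem[MZ]{MZ} G. Mikhalkin and I. Zharkov,
\emph{Tropical curves, their Jacobians and theta functions.}
In: Curves and abelian varieties, Contemp. Math. {\bf 465} (2008), 203--230.

\bibitem[OS]{OS} T. Oda and C. S. Seshadri,
\emph{Compactifications of the generalized Jacobian variety.}
Trans. Amer. Math. Soc. {\bf 253} (1979), 1--90.

\end{thebibliography}

\end{document}
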